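# A short construction of nodal blow-up solutions of the Brezis–Nirenberg problem in dimension six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the Pistoia–Vaira theorem on sign-changing blow-up for $-\Delta u=|u|u+\lambda u$ in bounded domains of $\mathbb R^6$. The energy expansion reduces to one algebraic identity and one use of dominated convergence. The proof allows degenerate maxima and improves the remainder estimate. The original statement needs two corrections, and we prove that both are necessary.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^6$ be a bounded domain, with no regularity assumed. Consider
$$-\Delta u=|u|u+\lambda u,\qquad u\in H:=H^1_0(\Omega),\qquad \lambda=\lambda_0+\epsilon. \tag{1}$$
Throughout, $u_0$ is a solution for $\lambda=\lambda_0>0$ such that
$$\max_\Omega u_0=\lambda_0/2,\qquad L:=-\Delta-2|u_0|-\lambda_0\ \text{ has trivial kernel in }H.$$
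Let $v_0\in H$ solve $Lv_0=u_0$, and let $M=\{x\in\Omega:u_0(x)=\lambda_0/2\}$.

We regard $H$ as a subspace of $D=D^{1,2}(\mathbb R^6)$, with $\langle\varphi,\psi\rangle=\int\nabla\varphi\cdot\nabla\psi$, norm $\|\cdot\|$, and orthogonal projection $P:D\to H$. The bubbles
$$U_{\delta,\xi}(x)=\frac{24\,\delta^2}{(\delta^2+|x-\xi|^2)^2}$$
solve $-\Delta U=U^2$. We seek solutions of the form
$$u_\epsilon=u_0+\epsilon v_0-PU_{\delta_\epsilon,\xi_\epsilon}+\phi_\epsilon. \tag{2}$$

### Previous work

Pistoia and Vaira [7, Theorem 1.1] state the following. If $\xi_0\in M$ and $2v_0(\xi_0)\ne1$, then for small $\epsilon$ with $\epsilon(1-2v_0(\xi_0))>0$ there are sign-changing solutions (2) with
$$\delta_\epsilon/|\epsilon|\to d>0,\qquad \xi_\epsilon\to\xi_0,\qquad \|\phi_\epsilon\|=O(\epsilon^2|\log|\epsilon||^{2/3}).$$
They quote the Lyapunov–Schmidt reduction from other papers, split the energy into seven terms, and estimate the hardest term by trapping level sets between balls. Their last step tacitly requires $\nabla^2u_0(\xi_0)$ to be negative definite.

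The radial problem goes back to Atkinson, Brezis and Peletier [2], and is treated in [1] by the method of [7]. Li, Vaira, Wei and Wu [6] extend that method to several bubbles, with an ansatz refined by one more order. They treat the set of candidate points as finite. Their statement has the opposite sign of $\epsilon$ to [7], and agrees with the sign below. Earlier, Robert and Vétois [9] constructed solutions of the type "weak limit minus bubble" on closed manifolds. I know of no simpler proof of the theorem than that of [7].

### Results

**Theorem 1.** *(a) Let $\xi_0$ be an isolated point of $M$, possibly degenerate, with $2v_0(\xi_0)\neq1$. For all small $\epsilon$ with $\epsilon\,(2v_0(\xi_0)-1)>0$, problem (1) has a sign-changing solution (2) that blows up at $\xi_0$, with*
$$\xi_\epsilon\to\xi_0,\qquad \frac{\delta_\epsilon}{|\epsilon|}\to\frac{\sqrt3\,|2v_0(\xi_0)-1|}{4\lambda_0^{3/2}},\qquad \|\phi_\epsilon\|=O\big(\epsilon^2|\log|\epsilon||^{1/2}\big).$$

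*(b) More generally, let $\sigma=\pm1$ and $\kappa=\sigma(v_0-\frac12)$, and let $N\subset\Omega$ be compact. Suppose that $\kappa_*=\max_{M\cap N}\kappa$ is positive, and that the set $M_*\subset M\cap N$ where it is attained lies in the interior of $N$. Then for all small $\epsilon$ of sign $\sigma$ there is a sign-changing, blowing-up solution (2), with the same bound on $\phi_\epsilon$ and*
$$\operatorname{dist}(\xi_\epsilon,M_*)\to0,\qquad \delta_\epsilon/|\epsilon|\to d:=\tfrac{\sqrt3}{2}\kappa_*\lambda_0^{-3/2}.$$

Part (a) is part (b) with $N$ a small closed ball. If $M$ is compact, which is automatic when $\partial\Omega$ is Lipschitz, we may take for $N$ a compact neighbourhood of $M$. Then (b) gives solutions under the hypotheses of [7] alone, whatever the shape of $M$.

Theorem 1 departs from the wording of [7] in two ways. The sign of $\epsilon$ is reversed, and on a continuum of maxima the blow-up point is selected by $v_0$. The literal statement is false on both counts.

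**Theorem 2.** *Suppose that, along a sequence $\epsilon\to0$, (2) solves (1) with $\delta_\epsilon/|\epsilon|\to d\in(0,\infty)$, $\xi_\epsilon\to\xi_0\in M$ and $\|\phi_\epsilon\|=o(|\epsilon|^{3/2})$. Then $\epsilon\,(2v_0(\xi_0)-1)>0$ for all small $\epsilon$ in the sequence.*

The appendix gives a non-smooth domain and a non-isolated $\xi_0\in M$ that satisfy all the hypotheses of [7], but admit no such sequence for either sign of $\epsilon$.

In [7], the sign is lost between the term $I_4$ and the final formula. Also, the constant $11/9$ there should be $16/9$, because a factor $1/6$ from $\int r^5dr$ was dropped. We do not discuss the separate genericity theorem of [7].

### Why the proof is shorter

Sections 2–5 contain the entire proof of Theorem 1. It is a finite-dimensional reduction in the tradition of Rey [8], with four simplifications.

1. We subtract the bubble from an exact solution and use $|t|t=2t_+^2-t^2$. This gives the energy in closed form.
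2. The decisive $\delta^3$ term comes from dominated convergence at scale $\sqrt\delta$. No level sets are needed.
3. The energy is evaluated at the unprojected bubble. No Green function or pointwise expansion of $PU$ is needed.
4. A quadratic penalty replaces the orthogonality constraints, so the reduction takes place in the fixed space $H$ and is proved here in full. This is a variant of the device of adding the projection onto the kernel, used by Simon [10].

### Standard facts used

Write $|\cdot|_q$ for the $L^q$ norm. Integrals without a domain are over $\mathbb R^6$.

**(F1)** On $D$ we have the Sobolev and Hardy inequalities $|\varphi|_3\le C\|\varphi\|$ and $\int\varphi^2|x-\xi|^{-2}\le C\|\varphi\|^2$. For $V\in L^3$, the formula $\langle K[V]\varphi,\psi\rangle=\int V\varphi\psi$ defines a compact self-adjoint operator on $D$ of norm at most $C|V|_3$.

**(F2)** If $\eta\in H$ solves $-\Delta\eta=V\eta+f$ with $V,f\in L^\infty$, then $|\eta|_\infty\le C(|\eta|_2+|f|_\infty)$ [5, Theorem 8.15]. Solutions of (1) are bounded [4, 5]. By interior regularity, they and $v_0$ belong to $C^2(\Omega)$.

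**(F3)** The kernel of $1-K[2U_{\delta,\xi}]$ in $D$ has as a basis the seven derivatives of $U_{\delta,\xi}$ with respect to $\delta$ and $\xi$ [3].

## 2. An exact reformulation

Put $K=K[\lambda_0\mathbf 1_\Omega+2|u_0|]$. By nondegeneracy and the Fredholm alternative, $1-PK$ is invertible on $H$. It is also invertible on $X=H\cap L^\infty$: if $(1-PK)\varphi=f\in X$, apply (F2) to $\varphi-f$.

The map $(u,\epsilon)\mapsto u-(-\Delta)^{-1}(|u|u+\lambda u)$ from $X\times\mathbb R$ to $X$ has a Lipschitz derivative, and its $u$-derivative at $(u_0,0)$ is $1-PK$. The implicit function theorem therefore gives solutions of (1) of the form
$$w=u_0+\epsilon v_0+O(\epsilon^2)\quad\text{in }H\cap L^\infty. \tag{3}$$

Since $|t|t=2t_+^2-t^2$, the function $u=w-z$ solves (1) exactly when $z\in H$ solves
$$-\Delta z=z^2-2hz+g(w,z)\quad\text{in }\Omega, \tag{4}$$
where
$$h=(w-\tfrac\lambda2)\mathbf 1_\Omega,\qquad g(a,b)=2a_+^2-2(a-b)_+^2=4\int_0^b(a-s)_+\,ds.$$
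Let $G(a,b)=\int_0^bg(a,s)\,ds$. For bounded $a$ and all $b\ge0$,
$$0\le g(a,b)\le C\min(1,b),\qquad 0\le G(a,b)\le C\min(b,b^2). \tag{5}$$

The solutions of (4) are the critical points of $I|_H$, where
$$I(z)=\frac12\|z\|^2-\frac13\int z^3+\int hz^2-\int G(w,z),\qquad z\in D.$$
Write $I'$ and $I''$ for the gradient and Hessian in $D$. Then
$$I''(z)=1-K\big[\lambda\mathbf 1_\Omega+2|w-z|\big]. \tag{6}$$
By (F1), $I''$ is Lipschitz in $z$, uniformly in $\epsilon$.

## 3. The energy of a bubble

Let $p=(\delta,\xi)$ range over
$$Q_\epsilon=\big[\tfrac d2|\epsilon|,\,2d|\epsilon|\big]\times N.$$
Write $U=U_p$ and $\rho=\delta^2|\log\delta|^{1/2}$, so that $\rho^2=o(\delta^3)$. All estimates are uniform on $Q_\epsilon$ as $\epsilon\to0$.

Fix $0<r_*<\operatorname{dist}(N,\partial\Omega)$, and put $\omega=|S^5|$ and $A=96\,\omega$. Polar coordinates give
$$\int U^2=A\delta^2,\qquad \int_{|x-\xi|>r_*}(U^2+|\nabla U|^2)=O(\delta^4),\qquad \int_\Omega|x-\xi|^2U^2=O(\rho^2). \tag{7}$$
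It follows that
$$\|U-PU\|=O(\delta^2),\qquad \int_\Omega U|\varphi|\le C\rho\|\varphi\|\quad(\varphi\in D). \tag{8}$$
The first bound holds because $PU$ is at least as close to $U$ as any cut-off of $U$ supported in $\Omega$. The second follows from the Cauchy–Schwarz and Hardy inequalities.

Since $-\Delta U=U^2$, (5) and (8) give
$$\langle I'(U),\varphi\rangle=\int_\Omega\big(2hU-g(w,U)\big)\varphi=O(\rho\|\varphi\|). \tag{9}$$

**Lemma 3.** *With $E=\frac16\int U_{1,0}^3$,*
$$I(U)=E+A\,h(\xi)\,\delta^2-\beta(\xi)\,\delta^3+o(\delta^3).$$
*Here $\beta$ is continuous, independent of $\epsilon$, and equal on $M$ to $B:=\frac{16}9\omega(12\lambda_0)^{3/2}$.*

*Proof.* The first two terms of $I(U)$ sum to $E$.

By (3), for $|x-\xi|\le r_*$ we have $h(x)=h(\xi)+\ell\cdot(x-\xi)+O(|x-\xi|^2+\epsilon^2)$ for some vector $\ell$. The linear term integrates to zero against $U^2$ on this ball. So (7) gives
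$$\int hU^2=A\,h(\xi)\,\delta^2+O(\rho^2). \tag{10}$$

In the last term of $I(U)$, substitute $x=\xi+\sqrt\delta\,y$:
$$\delta^{-3}\int G(w,U)=\int G\Big(w(\xi+\sqrt\delta y),\frac{24}{(\delta+|y|^2)^2}\Big)dy\ \longrightarrow\ \int G\Big(u_0(\xi),\frac{24}{|y|^4}\Big)dy=:\beta(\xi). \tag{11}$$
Indeed, for each $y\neq0$ the integrand converges uniformly in $\xi\in N$. By (5) it is dominated by $C\min(|y|^{-4},|y|^{-8})\in L^1(\mathbb R^6)$. The same bound shows that $\beta$ is continuous.

Finally, $G$ is homogeneous of degree 3. We have $G(1,b)=2b-\frac23$ for $b\ge1$, and $G(1,b)=2b^2-\frac23b^3$ for $0\le b\le1$. For $\xi\in M$, putting $|y|=(48/\lambda_0)^{1/4}s$ gives
$$\beta(\xi)=\omega(12\lambda_0)^{3/2}\Big[\int_0^1\big(2s-\tfrac23s^5\big)ds+\int_1^\infty\big(2s^{-3}-\tfrac23s^{-7}\big)ds\Big]=B.\qquad\square$$

## 4. The reduction

**Lemma 4.** *For small $\epsilon\ne0$ there are $C^1$ maps $p\mapsto z_p\in H$ and $p\mapsto\Phi(p)\in\mathbb R$ on $Q_\epsilon$ such that*
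$$\|z_p-PU\|=O(\rho),\qquad \Phi(p)=I(U)+O(\rho^2).$$
*If $p$ is an interior critical point of $\Phi$, then $z_p$ solves (4).*

*Proof.* Let $\partial_0=\delta\,\partial/\partial\delta$ and $\partial_j=\delta\,\partial/\partial\xi_j$ for $1\le j\le6$. Put $Z_j=\partial_jU$ and
$$I_p(z)=I(z)+\frac12\sum_{j=0}^6\langle z-U,Z_j\rangle^2.$$

The map $S_p\varphi=\delta^{-2}\varphi((\cdot-\xi)/\delta)$ is unitary on $D$. Each of $U$, $Z_j$, $\partial_iZ_j$ is the image under $S_p$ of a fixed element of $D$. So their norms are constant, and $(\langle Z_i,Z_j\rangle)$ is a constant invertible matrix. Moreover, for every $\varphi\in D$, as $\delta\to0$,
$$S_p\varphi\rightharpoonup0,\qquad S_p^{-1}\varphi\rightharpoonup0,\qquad \|(1-P)S_p\varphi\|\to0. \tag{12}$$
The first and third statements are clear for $\varphi\in C_c^\infty$ and extend by density. The second is the adjoint of the first.

*Step 1: the Hessian is invertible.* We have $\big||w-U|-|w|-U\big|\le2\min(|w|,U)$ and $\int\min(|w|,U)^3\le C\int U^2\to0$. So (6) gives, in operator norm,
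$$I_p''(U)=1-K-S_pTS_p^{-1}+o(1),$$
where $T$ is the compact operator $K[2U]-\sum_j\langle\cdot,Z_j\rangle Z_j$ taken at $p=(1,0)$.

The operator $1-T$ is injective. Indeed, at $p=(1,0)$ the vectors $(1-K[2U])\psi$ and $\sum_j\langle\psi,Z_j\rangle Z_j$ are orthogonal, so if their sum vanishes then both do. By (F3), $\psi$ then lies in the span of the $Z_j$ and is orthogonal to that span.

We claim that the self-adjoint operators $\mathcal L_p=P(1-K-S_pTS_p^{-1})|_H$ are uniformly bounded below, and hence have uniformly bounded inverses. Otherwise there are $p_n$ with $\delta_n\to0$ and unit vectors $\varphi_n\in H$ with $\mathcal L_{p_n}\varphi_n\to0$. Along a subsequence, $\varphi_n\rightharpoonup\varphi$ and $S_{p_n}^{-1}\varphi_n\rightharpoonup\psi$. By the compactness of $K$ and $T$, and by (12),
$$\varphi_n=PK\varphi+S_{p_n}T\psi+o(1)\quad\text{in norm}.$$
Taking weak limits gives $\varphi=PK\varphi$. Applying $S_{p_n}^{-1}$ and then taking weak limits gives $\psi=T\psi$. Thus $\varphi=\psi=0$, so $\|\varphi_n\|\to0$, a contradiction.

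*Step 2: a critical point of $I_p|_H$.* The map $z\mapsto z-\mathcal L_p^{-1}PI_p'(z)$ on $H$ has derivative of norm at most $C\|z-PU\|+o(1)$. By (8) and (9), it moves $PU$ by $O(\rho)$. It is therefore a $\frac12$-contraction of a closed ball of small fixed radius about $PU$.

Its fixed point $z_p$ is the only critical point of $I_p|_H$ in that ball, and $\|z_p-PU\|=O(\rho)$. By the implicit function theorem, $z_p$ is $C^1$ in $p$. Set $\Phi(p)=I_p(z_p)$. Since $\|z_p-U\|$ and $\|I'(U)\|$ are both $O(\rho)$, Taylor's formula gives $\Phi(p)=I(U)+O(\rho^2)$.

*Step 3: the penalty vanishes at critical points of $\Phi$.* Let $c_j=\langle z_p-U,Z_j\rangle$. Since $z_p$ is critical for $I_p|_H$, only the explicit dependence of $I_p$ on $p$ contributes to $\partial_i\Phi$. Thus
$$\partial_i\Phi=\sum_jc_j\big(\langle z_p-U,\partial_iZ_j\rangle-\langle Z_i,Z_j\rangle\big)=-\sum_j\big(\langle Z_i,Z_j\rangle+O(\rho)\big)c_j.$$
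The last matrix is invertible. So at a critical point of $\Phi$ all $c_j$ vanish, and $PI'(z_p)=PI_p'(z_p)=0$. $\square$

## 5. Proof of Theorem 1

Write $\delta=t|\epsilon|$. By (3) and Lemmas 3 and 4,
$$\frac{\Phi(p)-E}{|\epsilon|^3}=At^2\,\frac{u_0(\xi)-\lambda_0/2}{|\epsilon|}+A\kappa(\xi)t^2-\beta(\xi)t^3+o(1). \tag{13}$$
On $t>0$, the function $A\kappa_*t^2-Bt^3$ attains its maximum $m$ only at $t=2A\kappa_*/(3B)=d$.

Let $p_\epsilon=(t_\epsilon|\epsilon|,\xi_\epsilon)$ maximize $\Phi$ on the compact set $Q_\epsilon$. Comparing with $t=d$ and $\xi\in M_*$ shows that (13) is at least $m+o(1)$ at $p_\epsilon$.

Let $(\bar t,\bar\xi)$ be a limit point of $(t_\epsilon,\xi_\epsilon)$. Then $\bar\xi\in M$, since otherwise the first term of (13) would tend to $-\infty$ along a subsequence. Dropping that term, which is nonpositive, gives
$$m\le A\kappa(\bar\xi)\bar t^2-B\bar t^3\le A\kappa_*\bar t^2-B\bar t^3\le m.$$
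Hence $\bar t=d$ and $\bar\xi\in M_*$. Thus $t_\epsilon\to d$ and $\operatorname{dist}(\xi_\epsilon,M_*)\to0$. In particular, $p_\epsilon$ is interior to $Q_\epsilon$ for small $\epsilon$.

By Lemma 4, $u_\epsilon=w-z_{p_\epsilon}$ solves (1). It has the form (2) with
$$\phi_\epsilon=(w-u_0-\epsilon v_0)+(PU_{p_\epsilon}-z_{p_\epsilon}),\qquad \|\phi_\epsilon\|=O\big(\epsilon^2|\log|\epsilon||^{1/2}\big).$$
By (12), $u_\epsilon\rightharpoonup u_0$ and $S_{p_\epsilon}^{-1}u_\epsilon\rightharpoonup-U_{1,0}$. The first limit shows that $u_\epsilon$ is positive somewhere. The second shows that $\min_{|x-\xi_\epsilon|\le\delta_\epsilon}u_\epsilon\le-c\,\delta_\epsilon^{-2}$ for some $c>0$. So $u_\epsilon$ changes sign and blows up. $\blacksquare$

The rest of the paper only justifies the two corrections to the statement of [7].

## 6. Proof of Theorem 2

Use Section 3 with $p=(\delta_\epsilon,\xi_\epsilon)$ and $N$ a small closed ball about $\xi_0$. Then $z=w-u_\epsilon=U+\psi$ with $\|\psi\|=o(\delta^{3/2})$. We test the equation with
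$$Z_0=2U\,\frac{|x-\xi|^2-\delta^2}{|x-\xi|^2+\delta^2}.$$

As in (8), $\|Z_0-PZ_0\|=O(\delta^2)$. Also $PI'(z)=0$, and $\|I'(z)\|=o(\delta^{3/2})$ by (9). Hence $\langle I'(z),Z_0\rangle=o(\delta^3)$. Next, by (6), (F3) and (8),
$$\langle I''(U)\psi,Z_0\rangle=\int_\Omega\big(2U-2|w-U|-\lambda\big)Z_0\psi=O(\rho\|\psi\|)=o(\delta^3).$$
Since $I'(z)=I'(U)+I''(U)\psi+O(\|\psi\|^2)$, it follows that $\langle I'(U),Z_0\rangle=o(\delta^3)$. By (9), this says
$$\int2hUZ_0=\int g(w,U)Z_0+o(\delta^3).$$

The function $2UZ_0$ is radial about $\xi$, is bounded in modulus by $4U^2$, and has integral $\partial_0(A\delta^2)=2A\delta^2$. So the argument for (10) applies to the left side, and the argument for (11) applies to the right side. We obtain
$$2A\,\frac{h(\xi_\epsilon)}{\delta_\epsilon}\longrightarrow\int g\Big(\frac{\lambda_0}2,\frac{24}{|y|^4}\Big)\frac{48}{|y|^4}\,dy>0.$$
Thus $h(\xi_\epsilon)\ge c|\epsilon|$ for some $c>0$. On the other hand, (3) and $u_0\le\lambda_0/2$ give $h(\xi_\epsilon)\le\epsilon\,(v_0(\xi_0)-\frac12)+o(\epsilon)$. The claim follows. $\blacksquare$

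## Appendix. A non-isolated blow-up point cannot be prescribed freely

**Lemma 5.** *Under the hypotheses of Theorem 2, $\epsilon^{-1}\nabla u_0(\xi_\epsilon)\to-\nabla v_0(\xi_0)$.*

*Proof.* Keep the notation $z=U+\psi$. Let $F(a,b)=\frac13b^3-(a-\frac\lambda2)b^2+G(a,b)$, so that (4) reads $-\Delta z=F_b(w,z)$. Then
$$F_a(w,z)\nabla w=\operatorname{div}\Big(\nabla z\otimes\nabla z+\big(F(w,z)-\tfrac12|\nabla z|^2\big)\mathrm{Id}\Big).$$
Integrate against a cut-off $\chi\in C_c^\infty(\{u_0>0\})$ equal to 1 near $\xi_0$. On the support of $\nabla\chi$, the integral of $|\nabla z|^2+z^2+|z|^3$ is $o(\delta^3)$. Hence $\int\chi F_a(w,z)\nabla w=o(\delta^3)$.

On the support of $\chi$, the functions $u_0,v_0$ are smooth, and (3) holds in $C^1$ by interior estimates. Also
$$F_a=G_a-b^2,\qquad G_a(a,b)=4\int_0^b\big(a_+-(a-s)_+\big)ds.$$
So $|F_{ab}|\le6|b|$, and by (8) we may replace $z$ by $U$ at a cost $O(\rho\|\psi\|+\|\psi\|^2)=o(\delta^3)$. This gives
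$$\int\chi U^2\nabla w=\int\chi\,G_a(w,U)\nabla w+o(\delta^3).$$
The function $G_a$ obeys the same bound (5) as $G$, and $\nabla u_0(\xi_0)=0$. So the rescaling in (11) shows that the right side is $o(\delta^3)$. As in (10), the left side is $A\delta^2\nabla w(\xi_\epsilon)+O(\rho^2)$. Hence $\nabla w(\xi_\epsilon)=o(\epsilon)$, which is the claim. $\square$

**Proposition 6.** *There are a bounded domain $\Omega$, a solution $u_0$ as in Section 1, and a point $\xi_0\in M$ with $2v_0(\xi_0)\ne1$, for which no sequence as in Theorem 2 exists.*

*Proof.* We arrange that $u_0$ is radial, $M$ is a sphere about the origin, and $v_0|_M$ is not constant. Then we can choose $\xi_0\in M$ that is not critical for $v_0|_M$ and has $2v_0(\xi_0)\ne1$. Since $\nabla u_0(\xi_\epsilon)$ is parallel to $\xi_\epsilon$, Lemma 5 would make $\nabla v_0(\xi_0)$ normal to $M$, which is false.

*The profile.* Take $\lambda_0=2$ and solve
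$$u''+\tfrac5ru'+|u|u+2u=0,\qquad u(R)=1,\quad u'(R)=0.$$
For large $R$, comparison with the autonomous equation gives a zero $r_0\in(0,R)$ with $u'>0$ on $[r_0,R)$. Since $\frac12u'^2+u^2+\frac13|u|^3$ decreases, $R$ is the only point of $[r_0,\infty)$ where $u\ge1$. Let $L=-\Delta-2|u|-2$.

The function $y=r^{5/2}u$ solves $y''+(2+|u|-\frac{15}{4r^2})y=0$. The quantity $e=\frac12y'^2+y^2+\frac13r^{-5/2}|y|^3$ satisfies $e'\le Cr^{-2}e$, so $u=O(r^{-5/2})$.

Consequently $r^{5/2}u$, and $r^{5/2}\zeta$ for any radial solution of $L\zeta=0$, solve equations of the form $y''+(2+O(r^{-2}))y=0$. For a nonzero solution of such an equation, $y'^2+2y^2$ has a finite positive limit, and the gaps between zeros tend to $\pi/\sqrt2$. Let $r_0<r_1<\cdots$ be the zeros of $u$ in $[r_0,\infty)$. We fix $k$ so large that the following two statements hold.

(i) *No solution of the radial equation $Lv=u$ vanishes at all of $r_0,\dots,r_k$.* Indeed, $\zeta=2u+ru'-4v$ solves $L\zeta=0$, so $\zeta=O(r^{-5/2})$. But $|r_iu'(r_i)|\ge cr_i^{-3/2}$, so no $v$ vanishes at every $r_i$. As the solutions $v$ form a finite-dimensional affine space, finitely many of these conditions are already inconsistent.

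(ii) *$L$ has trivial Dirichlet kernel on $\{r_{k-1}<|x|<r_k\}$.* There $L+|u|$ has first eigenvalue 0, with eigenfunction $u$. So the first radial eigenvalue of $L$ is negative, while the second tends to 6 as $k\to\infty$. On nonradial modes, $L\ge5r^{-2}-|u|>0$.

*The domain.* From $\{r_0<|x|<r_k\}$ remove finitely many disjoint closed proper caps of the spheres $|x|=r_i$, $0<i<k$, with at least one cap on each sphere. On the resulting domain $\Omega$, the function $u_0=u(|x|)$ solves (1) with $\lambda=2$, and $M=\{|x|=R\}$. Choose the caps to minimize $q=\dim\ker L$. We claim that $q=0$.

Suppose $0\ne\varphi\in\ker L$. By (ii) and unique continuation, $\varphi(x)\ne0$ at some $x\in\Omega$ with $|x|=r_{k-1}$. Remove a further small cap about $x$, obtaining $\Omega'$. Points have zero capacity, so the $n$ negative eigenvalues of $L$ stay negative if the cap is small enough.

By the minimality of $q$, the form of $L$ is then nonpositive on an $(n+q)$-dimensional subspace of $H^1_0(\Omega')$. The elements of this subspace that are $L^2$-orthogonal to the negative eigenspace on $\Omega$ lie in $\ker L$, and by dimension they fill it. Thus $\varphi\in H^1_0(\Omega')$, contradicting $\varphi(x)\neq0$.

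*The function $v_0$ is not constant on $M$.* Suppose it is. Then its nonradial modes on $\{r_0<|x|<R\}$ solve $L\eta=0$ and vanish at both ends. They vanish identically by Sturm comparison with $u'$, which solves $(L+5r^{-2})u'=0$ and is positive on $[r_0,R)$.

The angular derivatives of $v_0$ solve $L\eta=0$ in $\Omega$, so by unique continuation they vanish everywhere. Hence $v_0$ solves the radial equation $Lv=u$ on $[r_0,r_k]$. By the Dirichlet condition on the boundary spheres and on the caps, it vanishes at $r_0,\dots,r_k$. This contradicts (i). $\square$

The domain in this example has slits. We do not claim a smooth example.
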